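\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tG}{\tilde{G}}

\title{Rigidity of Highly Connected Group-Labeled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Yemini conjectured, and Vill\'anyi proved, that every $d(d+1)$-connected graph is generically rigid in $\R^d$.
For symmetric frameworks, which are not generic, conditions of this kind have been available only in the plane and for particular groups.
We solve the problem for free actions of all groups in all dimensions.
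We show that a framework with a $d(d+1)$-connected quotient graph is rigid under forced symmetry unless splitting a few vertices moves all labels into a smaller subgroup, a condition related to the near-balancedness of Ikeshita and Tanigawa. Both the connectivity and the number of split vertices are best possible.
We prove similar theorems for non-symmetric motions and for global rigidity. In particular, for a finite point group, every symmetry-generic framework on a sufficiently connected graph with no edge inside an orbit is globally rigid, even among non-symmetric realizations.
\end{abstract}

\section{Connectivity and Symmetric Rigidity}
Let $d\geq 2$, put $D=\binom{d+1}{2}$, and let $\Gamma$ be a countable group acting on $\R^d$ by isometries.
Bar-joint frameworks with symmetry $\Gamma$ are encoded by {\em $\Gamma$-labeled graphs} $(G,\psi)$, that is, finite directed multigraphs $G=(V,E)$ with a label $\psi(e)\in\Gamma$ on each edge.
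The {\em covering graph} $\tG$ has vertex set $\Gamma\times V$, and an edge $e$ from $v$ to $w$ gives its edges $\{(\gamma,v),(\gamma\psi(e),w)\}$ for $\gamma\in\Gamma$.
A map $p:V\to\R^d$ gives the symmetric framework $(\tG,\tp)$ with $\tp(\gamma,v)=\gamma p(v)$.
Passing to other representatives of the vertex orbits is called {\em switching}.
We assume that $G$ has no loops (see Example~6), and we call $G$ {\em $k$-connected} if its underlying simple graph is.

Without symmetry, connectivity alone forces rigidity.
The following was proved for rigidity in the plane by Lov\'asz and Yemini~\cite{ly}, who conjectured its extension to $\R^d$.

\begin{theorem}[Vill\'anyi~\cite{v}]
\label{thm:vil}
Every generic framework in $\R^d$ on a $d(d+1)$-connected graph is rigid and globally rigid.
\end{theorem}

This does not apply to $(\tG,\tp)$, since $\tp$ is far from generic.
Kaszanitzky and Schulze~\cite{ks} found connectivity conditions for symmetric frameworks in the plane, for groups whose rigidity is characterized by a count condition (see, e.g., \cite{jkt,st}).
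For $d\geq 3$ there are characterizations for body-bar frameworks~\cite{t,ckst}, and vertex-redundant rigidity is known to imply global rigidity for periodic frameworks~\cite{kks}.
As far as we know, however, no connectivity condition was known for bar-joint frameworks with nontrivial symmetry when $d\geq 3$. Nor was one known, in any dimension, for global rigidity among realizations that need not be symmetric.
In this paper we shall give such conditions.
Their form reflects an idea of Ikeshita and Tanigawa~\cite{it}: the count for a labeled graph depends not only on its subgroup, but also on what remains of that subgroup after a vertex is split.

To state the results we need some notation.
Let $\rho$ be a representation of $\Gamma$ on $M=\C^m$, and write $\dot\gamma$ for the linear part of the isometry $\gamma$.
Let $\K$ be the algebraic closure of the field generated by the coefficients of these isometries and of the matrices $\rho(\gamma)$.
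Throughout, $p$ is {\em generic}, i.e., its coordinates are algebraically independent over $\K$.
A {\em $\rho$-motion} is a map $u:\Gamma\times V\to\C^d\otimes M$ such that $u(\gamma a)=(\dot\gamma\otimes\rho(\gamma))u(a)$ and
\begin{equation}
\label{eq:edge}
\langle \tp(a)-\tp(b),\,u(a)-u(b)\rangle=0
\end{equation}
for every edge $ab$ of $\tG$. Here the bilinear product is taken in the factor $\C^d$, so (\ref{eq:edge}) is an equation in $M$.
This is a linear system in $md|V|$ unknowns. We denote its rank by $r(G)$ and its nullity by $\nu(G)$.
The trivial representation gives forced-symmetric rigidity, and the other representations account for the motions that break the symmetry~\cite{st}.

Let $W$ be the space of maps $\R^d\to\C^d\otimes M$ whose $m$ components have the form $z\mapsto Az+t$ with $A$ skew-symmetric. It has dimension $mD$, and $\Gamma$ acts on it by
$(\gamma\xi)(z)=(\dot\gamma\otimes\rho(\gamma))\xi(\gamma^{-1}z)$.
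For $H\subseteq\Gamma$, let $W^H$ be the subspace fixed by $H$, and put
\[
\alpha(H)=mD-\dim W^H .
\]
This function is polymatroidal in the sense of~\cite{t,it}.
The motions $\xi\circ\tp$ with $\xi\in W^\Gamma$ are {\em trivial}, and $(G,\psi)$ is {\em $\rho$-rigid} if there are no others. For $|V|\geq d+1$ this means that $r(G)=m(d|V|-D)+\alpha(\Gamma)$.

For a subgroup $H$, we say that $(G,\psi)$ is {\em $H$-balanced} if all labels lie in $H$ after switching.
To {\em split} a vertex is to replace it by several copies and to distribute its edges among them.
A connected unbalanced graph is {\em near-balanced}~\cite{it} if splitting one vertex into two makes it $\{1\}$-balanced.
More generally, we define the {\em split number} $\sigma_H$ to be the least number of vertices whose splitting makes $(G,\psi)$ $H$-balanced.
Equivalently, $\sigma_H$ is the least size of a set $S$ such that $G-S$ is $H$-balanced.

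\medskip
\noindent{\it Example 1.}
Let $\Gamma$ be generated by a rotation $\gamma$ of order at least three in $\R^3$, and let $\rho$ be trivial. Then $\alpha(\Gamma)=4$.
Take a large complete graph, and give the label $\gamma$ to half of the edges directed to one vertex and the label $1$ to all other edges.
This graph is highly connected, and its cycles generate $\Gamma$.
But it is near-balanced, so $r(G)\leq 3|V|-6+3$ by Proposition~\ref{prop:upper} below, and it is not $\rho$-rigid.
\medskip

Our first theorem says that, in a highly connected graph, a small split number is the only obstruction.

\begin{theorem}
\label{thm:inf}
Let $\rho$ have dimension $m$, and suppose that $G$ is $md(d+1)$-connected. Then
\[
r(G)\geq m(d|V|-D)+\min_H\{\alpha(H)+\sigma_H\},
\]
where $H$ ranges over the subgroups of $\Gamma$.
In particular, $(G,\psi)$ is $\rho$-rigid if $\sigma_H\geq\alpha(\Gamma)-\alpha(H)$ for every $H$.
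\end{theorem}

Now let $\Lambda$ be a normal subgroup of finite index in $\Gamma$.
We call $(\tG,\tp)$ {\em $\Lambda$-globally rigid} if every $\Lambda$-equivariant map $\tq:\Gamma\times V\to\R^d$ with the same edge lengths is congruent to $\tp$.
For $\Lambda=\Gamma$ this is forced-symmetric global rigidity, and for $\Lambda=\{1\}$ it is global rigidity in the ordinary sense.
Let $Z(H)$ be the group of isometries of $\R^d$ that commute with $H$.

\begin{theorem}
\label{thm:glob}
Let $\Lambda$ have index $g$, and suppose that $G$ is $(g^2d(d+1)+1)$-connected.
Then $(\tG,\tp)$ is $\Lambda$-globally rigid in each of the following cases:
\begin{description}
\item[(i)] $\sigma_H>gD$ for every proper subgroup $H$;
\item[(ii)] $\Lambda=\Gamma$, and $\sigma_H>\dim Z(H)-\dim Z(\Gamma)$ for every subgroup $H$ with $Z(H)\neq Z(\Gamma)$.
\end{description}
\end{theorem}

For a finite group, all hypotheses follow from the connectivity of the framework itself.

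\begin{corollary}
\label{cor:finite}
Let $\Gamma$ be a finite subgroup of $O(d)$ whose irreducible representations have dimension at most $m$, and suppose that $\tG$ is $\kappa$-connected.
Then $(\tG,\tp)$ is infinitesimally rigid if $\kappa\geq md(d+1)|\Gamma|$, and it is globally rigid if $\kappa>d(d+1)|\Gamma|^3$.
\end{corollary}

The examples in the next section prove the corollary. They also show that Theorem~\ref{thm:inf} is sharp for $m=1$, and that the connectivity in Theorem~\ref{thm:glob} is sharp for $g=1$.

\section{Examples}

\noindent{\it Example 2} (point groups).
We derive Corollary~\ref{cor:finite}. Put $k=\lceil\kappa/|\Gamma|\rceil$.
Each vertex of $\tG$ has neighbors in at least $k$ other orbits, and deleting fewer than $k$ orbits leaves $\tG$ connected.
Hence $G$ is $k$-connected.
Moreover $\sigma_H\geq k$ for every proper subgroup $H$, because a nonempty $H$-balanced graph has a disconnected cover.
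The second assertion now follows from Theorem~\ref{thm:glob}(i) with $\Lambda=\{1\}$.

For the first assertion, Theorem~\ref{thm:inf} gives $\rho$-rigidity for every irreducible $\rho$, which we may take to have algebraic entries.
Let $U$ be the $\Gamma$-module of all complex infinitesimal motions of $(\tG,\tp)$, and let $U_0$ be the submodule of trivial ones.
The $\rho$-motions are the invariant elements of $U\otimes M$.
Thus each irreducible module has the same multiplicity in $U$ as in $U_0$, and $U=U_0$.
In $\R^3$ we have $m\leq5$, so connectivity $60|\Gamma|$ gives infinitesimal rigidity for every point group.

\medskip
\noindent{\it Example 3} (crystals).
Let $\Gamma=\Z^d$ act by the translations of an arbitrary lattice.
Suppose that $G$ is $d(d+1)$-connected and that deleting fewer than $D$ orbits never disconnects $\tG$.
Then Theorem~\ref{thm:inf} applies to every character of finite order.
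Hence every infinitesimal motion that is periodic with respect to some sublattice of finite index is a translation.
This is infinitesimal ultrarigidity with fixed lattice~\cite{mt}.

A flexible lattice can also be handled.
Suppose that $u$ is an infinitesimal motion with $u(\gamma a)=u(a)+L\gamma$ for a matrix $L$ with columns $L_1,\dots,L_d$.
Define $\rho$ on $\C^{d+1}$ by $\rho(\gamma)e_0=e_0$ and $\rho(\gamma)e_i=e_i+\gamma_ie_0$.
Then $u\otimes e_0+\sum_i L_i\otimes e_i$ is a $\rho$-motion.
So $u$ is trivial once the two numbers $d(d+1)$ and $D$ above are multiplied by $d+1$.

\medskip
\noindent{\it Example 4} (the split number).
Let $m=1$.
Take a $d(d+1)$-connected graph $G_0$ with all labels $1$, and add a matching with arbitrary labels.
Let $t_H$ be the number of added edges whose labels are outside $H$.
Proposition~\ref{prop:upper} gives $r(G)\leq d|V|-D+\alpha(H)+t_H$.
Conversely, suppose that $G-S$ is $H$-balanced with $|S|\leq D$.
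Since $G_0-S$ is connected, all labels of $G-S$ lie in one conjugate $H'$ of $H$, and so $t_{H'}\leq|S|$.
The minimum in Theorem~\ref{thm:inf} is at most $\alpha(\Gamma)\leq D$, so it equals $\min_H\{\alpha(H)+t_H\}$.
Thus the theorem holds with equality for all these graphs.

\medskip
\noindent{\it Example 5} (the connectivity).
Let $m=1$ and let $\Gamma$ be finitely generated.
There are $(d(d+1)-1)$-connected graphs whose generic rigidity matrices have arbitrarily large nullity~\cite{ly,v}.
Label such a graph by $1$, and add $D+1$ disjoint edges labeled by each generator.
Then $\sigma_H>D$ for every proper subgroup $H$, while the nullity has dropped by a bounded amount.
Hence $d(d+1)$ cannot be lowered in Theorem~\ref{thm:inf}, for any such group.

Next let $\Gamma\subseteq O(d)$ and $Z(\Gamma)$ be finite, and let $\rho$ be trivial.
Take the circulant graph on $\Z_n$ with steps $1,\dots,D$, for large $n$. Replace each vertex by a clique on $2D$ vertices, each of which receives one old edge.
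The resulting graph is $d(d+1)$-connected.
Label $D+1$ old edges of step $D$ by each generator, and all other edges by $1$.
The steps $1,\dots,D-1$ form a $(2D-2)$-edge-connected graph, so again $\sigma_H>D$ for proper $H$.
The cliques have total rank $d|V|-nD$ and there are $nD$ old edges, so deleting an old edge leaves a flexible framework.
For finite point groups and $|V|\geq d+2$, generic forced-symmetric global rigidity implies redundant rigidity~\cite{ckst}.
Hence, in contrast with Theorem~\ref{thm:vil}, the term $+1$ in Theorem~\ref{thm:glob} is needed.

\medskip
\noindent{\it Example 6} (the order of the group, and loops).
Let $\Gamma$ be a rotation group of order $n\geq3$ in $\R^3=\C\times\R$, and join two vertices by edges with all $n$ labels.
Then $\tG=K_{n,n}$ is $|\Gamma|$-connected.
If the two points are $(z,h)$ and $(z',h')$, all lengths are functions of $|z|^2+|z'|^2+(h-h')^2$ and $z\bar z'$.
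So $r(G)\leq3<6-2$ for trivial $\rho$, and the framework is flexible.
Thus the first bound of Corollary~\ref{cor:finite} has the right order in $|\Gamma|$ for $d=3$.

Loops can always be added to a rigid framework, but they cannot be counted towards connectivity.
Indeed, join each vertex of a large clique to its mirror image.
The result is highly connected, but all the new bars are parallel, so one clique can slide infinitesimally along the mirror.

\section{Near-balancedness}
In this section we shall relate split numbers to deformations of a framework.
The first statement is the geometric form of the count of~\cite{it}, in which a split raises the count by at most the number of degrees of freedom of a vertex.

\begin{proposition}
\label{prop:upper}
Suppose that $|V|\geq d+1$, and that $(G,\psi)$ becomes $H$-balanced after $t$ edges are deleted and $j$ splits of a vertex into two are performed. Then
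\[
r(G)\leq m(d|V|-D)+\alpha(H)+m(dj+t).
\]
\end{proposition}
\begin{proof}
Place each copy at the position of its original vertex, and switch so that all labels lie in $H$.
Each $\xi\in W^H$ gives a $\rho$-motion of the new graph by $u(1,v)=\xi(p(v))$, and distinct $\xi$ give distinct motions.
Undoing a split imposes $md$ linear equations, and restoring an edge imposes $m$.
\end{proof}

We shall treat Theorems~\ref{thm:inf} and~\ref{thm:glob} together.
A {\em deformation} is one of the following objects.
\begin{description}
\item[(I)] A $\rho$-motion $u$. In this case we put $\Lambda=\Gamma$ and $g=1$.
\item[(II)] A $\Lambda$-equivariant map $\tq$ with the same edge lengths as $\tp$. In this case we take $\rho$ to be trivial and $m=1$.
\end{description}
Fix a deformation.
A pair $a,b$ of vertices of $\tG$ is {\em preserved} if (\ref{eq:edge}) holds in case (I), and if
$\|\tq(\gamma a)-\tq(\gamma b)\|=\|\tp(a)-\tp(b)\|$ for all $\gamma\in\Gamma$ in case (II).
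Edges are preserved, and so are the translates of preserved pairs.
We may therefore add to $G$ the labeled edge of any preserved pair in distinct orbits, and keep the deformation.

A {\em partial transversal} is a set with at most one vertex from each orbit, and it is a {\em transversal} if it meets every orbit.
The restriction of $\tp$ to a partial transversal has algebraically independent coordinates over $\K$.
A partial transversal is {\em solid} if all its pairs are preserved.

Next we define {\em displacements}, which record how a solid set moves.
In case (I), a displacement is an element $\theta\in W$, and it {\em describes} a vertex $a$ if $u(a)=\theta(\tp(a))$.
In case (II), a displacement is a map $\theta$ from $\Gamma$ to the isometry group of $\R^d$ with $\theta(\lambda\gamma)=\lambda\theta(\gamma)$ for $\lambda\in\Lambda$. It describes $a$ if
\[
\tq(\gamma a)=\theta(\gamma)\tp(a)\qquad(\gamma\in\Gamma),
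\]
and $\Gamma$ acts on these maps by $(\delta\theta)(\gamma)=\theta(\gamma\delta)\delta^{-1}$.
We write $\td(x/F)$ for the transcendence degree over a field $F$ of the coefficients of $x$.
In case (II) a displacement is determined by $g$ isometries. So in both cases
\begin{equation}
\label{eq:param}
\td(\theta/\K)\leq mgD .
\end{equation}

\begin{lemma}
\label{lem:basic}
{\rm (a)} If $\theta$ describes $a$, then $\gamma\theta$ describes $\gamma a$.

{\rm (b)} A partial transversal is solid if and only if one displacement describes all its vertices.
This displacement is unique if there are at least $d+1$ vertices.
\end{lemma}
\begin{proof}
Part (a) follows directly from the definitions.
In case (I), part (b) is the infinitesimal rigidity of a generic complete graph, applied to each component of $u$.
In case (II), let $X$ be solid.
For one $\gamma$ in each coset of $\Lambda$, choose an isometry $\theta(\gamma)$ that sends $\tp(a)$ to $\tq(\gamma a)$ for all $a\in X$, and extend $\theta$ by equivariance.
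The converse is clear.
Uniqueness holds in both cases because $d+1$ generic points are affinely independent.
\end{proof}

The next lemma produces a small split number from a deformation.
A displacement has few parameters, so only a few vertices can be in special position with respect to it. These are the vertices to be split.

\begin{lemma}
\label{lem:split}
Suppose that $\theta$ describes the transversal $\{1\}\times V$, and let $H$ be the stabilizer of $\theta$.
Then there is a set $S\subseteq V$ with
\[
|S|\leq\td(\theta/\K)-\td(\theta/\K(p))
\]
such that all labels of $G-S$ lie in $H$. In particular, $\sigma_H\leq|S|\leq mgD$.
\end{lemma}
\begin{proof}
Let $c$ be the right side of the displayed inequality.
Computing the transcendence degree of $\K(p,\theta)$ in two ways gives $\td(p/\K(\theta))=d|V|-c$.
Choose $d|V|-c$ coordinates of $p$ that are algebraically independent over $\K(\theta)$, and let $S$ be the set of vertices having a coordinate that was not chosen.
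Then $|S|\leq c$.

Consider an edge of $G-S$ from $v$ to $w$ with label $\gamma$, and put $x=p(v)$ and $y=\gamma p(w)$.
Since $v\neq w$, the $2d$ coordinates of $x$ and $y$ are algebraically independent over $\K(\theta)$.
The ends $(1,v)$ and $(\gamma,w)$ of the edge are described by $\theta$ and $\gamma\theta$, respectively.

In case (I) we have $\langle x-y,\theta(x)-\theta(y)\rangle=0$, so (\ref{eq:edge}) reads
\[
\langle x-y,\,(\theta-\gamma\theta)(y)\rangle=0 .
\]
The coefficients lie in $\K(\theta)$, so this is an identity in $x$ and $y$. Hence $\gamma\theta=\theta$.

In case (II) we have $\|\theta(\delta)x-(\gamma\theta)(\delta)y\|^2=\|x-y\|^2$ for each $\delta\in\Gamma$.
This is again an identity, and putting $y=x$ gives $\gamma\theta=\theta$.
Thus $\gamma\in H$ in both cases. The last assertion follows from (\ref{eq:param}).
\end{proof}

\section{Main Theorem}
Put $k=md(d+1)$ in case (I), and $k=g^2d(d+1)+1$ in case (II).
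Both theorems of Section~1 follow from Lemma~\ref{lem:split} and the next statement.

\begin{theorem}
\label{thm:main}
If $G$ is $k$-connected, then every deformation has a solid transversal.
\end{theorem}

We first comment on the relation with earlier work.
One might try to find a highly connected balanced spanning subgraph and apply Theorem~\ref{thm:vil} to it.
However, already for $\Gamma=\Z_2$ with all labels nontrivial, the existence of such a subgraph is Thomassen's conjecture on spanning bipartite subgraphs, which is open (see~\cite{ghz}).
Instead we shall use the random ordering argument of Vill\'anyi~\cite{v} to find a vertex with a solid set of neighbors.
Two further steps are needed.
In case (II) we also choose a random coset at each vertex, in order to obtain a generic subframework.
In both cases, after the vertex is removed, its neighbors may be spread over several translates of the transversal given by induction, and Lemma~\ref{lem:split} is what allows us to put the vertex back.

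\subsection{Adding a vertex}
Let $v\in V$, and let $T$ be a partial transversal consisting of neighbors of $(1,v)$.
A pair in $T$ is {\em loose} in $G-v$ if some $\rho$-motion of $G-v$ violates (\ref{eq:edge}) on that pair.
The first lemma is a version of the standard $0$- and $1$-extension arguments.

\begin{lemma}
\label{lem:ext}
We have $\nu(G)\leq\nu(G-v)+m\max\{d-|T|,0\}$.
If $|T|\geq d+1$ and $T$ contains a pair that is loose in $G-v$, then $\nu(G)\leq\nu(G-v)-1$.
\end{lemma}
\begin{proof}
Consider the map that restricts motions of $G$ to $G-v$.
An element of its kernel is determined by $u(1,v)$, which is orthogonal to $p(v)-\tp(a)$ for all $a\in T$.
This gives the first assertion.

For the second, let $a,b\in T$ be loose.
The nullity cannot decrease when the generic point $p(v)$ is moved to the midpoint of $\tp(a)$ and $\tp(b)$.
At this position the vectors $p(v)-\tp(c)$ for $c\in T$ still span $\R^d$, so the restriction map is injective.
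The equations for the edges from $(1,v)$ to $a$ and $b$ now imply (\ref{eq:edge}) for $a,b$.
Hence the restriction map is not surjective.
\end{proof}

The second lemma adapts an argument of Jackson, Jord\'an and Szabadka~\cite{jjs} and Tanigawa~\cite{t2}.

\begin{lemma}
\label{lem:cong}
Let $\rho$ be trivial. Suppose that $|T|=d+1$ and that no pair in $T$ is loose in $G-v$.
Then every $\Gamma$-equivariant $\tq$ with the same edge lengths as $\tp$ is congruent to $\tp$ on $T$.
\end{lemma}
\begin{proof}
Let $F$ be the algebraic closure of the field generated over $\K$ by the points $p(w)$ with $w\neq v$.
Regard squared distances as polynomial functions of the configuration of $V-v$.
Let $f_1,\dots,f_s$ be squared edge lengths whose gradients form a basis of the span of all edge gradients of $G-v$, and let $f$ be the squared distance of a pair in $T$.
As the pair is not loose, the Jacobian criterion shows that $f_1,\dots,f_s$ are algebraically independent over $\K$ and that $f$ is algebraic over them.
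The leading coefficient of a polynomial equation for $f$ does not vanish at $(f_1(p),\dots,f_s(p))$, since $p$ is generic.
Evaluating this equation at $\tq$ shows that all squared distances of $\tq$ on $T$ lie in $F$.

Let $x_0,\dots,x_d$ and $y_0,\dots,y_d$ be the images of $T$ under $\tp$ and $\tq$, and put $x=p(v)$ and $y=\tq(1,v)$.
Applying an isometry to $y,y_0,\dots,y_d$, we may assume that each $y_i$ has coordinates in $F$.
Subtracting the equations $\|y-y_i\|^2=\|x-x_i\|^2$ from one another gives
\[
\langle y,y_i-y_0\rangle-\langle x,x_i-x_0\rangle\in F\qquad(1\leq i\leq d).
\]
The vectors $x_i-x_0$ are independent, and $x$ is generic over $F$.
Hence the vectors $y_i-y_0$ are independent too, since otherwise $x$ would satisfy a nontrivial affine equation over $F$.
Thus $y=\varphi(x)$ for a real affine map $\varphi$ defined over $F$, and
$\|\varphi(x)-y_i\|^2=\|x-x_i\|^2$ holds identically in $x$.
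Substituting $x=x_j$ gives first $\varphi(x_j)=y_j$, and then $\|y_j-y_i\|=\|x_j-x_i\|$.
\end{proof}

For each $v\in V$, fix a set $N_v$ of neighbors of $(1,v)$ with exactly one vertex in each orbit adjacent to $v$.
The following count is a variant of the combinatorial lemma of~\cite{v}.

\begin{lemma}
\label{lem:count}
Suppose that $N_v$ is not solid, and let $d+1\leq i\leq n=|N_v|$.
Then a uniformly random $i$-subset of $N_v$ is non-solid with probability at least $i/n$.
\end{lemma}
\begin{proof}
Two distinct maximal solid subsets of $N_v$ share at most $d-1$ vertices.
Indeed, both remain solid when $(1,v)$ is added, so otherwise Lemma~\ref{lem:basic}(b) would make their union solid.
Fix $a\in N_v$, and for each maximal solid subset $X$ fix $b_X\in N_v\setminus X$.
To an $i$-subset $Y$ containing $a$ we assign $Y$ itself if $Y$ is not solid. Otherwise we assign $Y-a+b_X$, where $X$ is the maximal solid subset containing $Y$.

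The set $Y-a+b_X$ avoids $a$. It is not solid, since it has $i-1\geq d$ vertices in $X$ and one outside $X$.
Two solid sets with the same image share $a$ and at least $i-2$ other vertices, so they have the same $X$ and are equal.
Thus the assignment is injective, and there are at least $\binom{n-1}{i-1}=\frac{i}{n}\binom{n}{i}$ non-solid $i$-subsets.
\end{proof}

\begin{lemma}
\label{lem:random}
If $|N_v|\geq k$ for all $v\in V$, then some $N_v$ is solid.
\end{lemma}
\begin{proof}
Suppose that none is.
Choose a uniformly random ordering of $V$ and, independently for each $v$, a uniformly random coset $\Lambda\gamma_v$.
The subgraph of $\tG$ induced by $\bigcup_v\Lambda\gamma_v\times\{v\}$ is the cover of a $\Lambda$-labeled graph $G^\circ$ on $V$, with representatives $(\gamma_v,v)$.
Its configuration $v\mapsto\gamma_vp(v)$ is generic.
In case (I), $G^\circ$ is just $G$ up to switching.
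Let $G^\circ_v$ be the subgraph induced by $v$ and its predecessors, and let $T_v$ be the set of $a\in N_v$ such that $\gamma_va$ belongs to the cover of $G^\circ_v$.

We claim that if $|T_v|\geq d+1$ and $T_v$ is not solid, then $\gamma_vT_v$ contains a pair that is loose in $G^\circ_v-v$.
In case (I), any pair that is not preserved will do.
In case (II), take a non-solid $T\subseteq T_v$ with $|T|=d+1$.
Since $\Lambda$ is normal, for each $\delta\in\Gamma$ the map $a\mapsto\delta^{-1}\tq(\delta a)$ is $\Lambda$-equivariant, and it has the same edge lengths as $\tp$.
If $\gamma_vT$ had no loose pair, then Lemma~\ref{lem:cong}, applied to the $\Lambda$-labeled graph $G^\circ_v$, would make all these maps congruent to $\tp$ on $\gamma_vT$.
Then $T$ would be solid, a contradiction. This proves the claim.

Fix $v$ and put $n=|N_v|$.
The number $J$ of $a\in N_v$ for which $\gamma_va$ lies in the cover of $G^\circ$ is binomial with parameters $n$ and $1/g$.
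Given $J$, the size of $T_v$ is uniform on $\{0,\dots,J\}$. Given its size, $T_v$ is a uniformly random subset of $N_v$.
So the probabilities $\pi_i=\Pr[\,|T_v|=i\,]$ satisfy
\[
\pi_i\leq\mathbb{E}\Big[\frac1{J+1}\Big]\leq\frac{g}{n+1},
\qquad \sum_i i\pi_i=\frac{n}{2g}.
\]
By the claim and Lemmas~\ref{lem:ext} and~\ref{lem:count},
\begin{align*}
\mathbb{E}\big[\nu(G^\circ_v)-\nu(G^\circ_v-v)\big]
&\leq m\sum_{i\leq d}(d-i)\pi_i-\sum_{i>d}\frac{i}{n}\pi_i\\
&\leq\frac{mgD}{n+1}+\frac{gD}{n(n+1)}-\frac1{2g}
\;\leq\;\frac{mgD}{n}-\frac1{2g}.
\end{align*}
Since $n\geq k$, the right side is at most zero in case (I) and negative in case (II).
The sum of the left sides over all $v$ is $\mathbb{E}[\nu(G^\circ)]$.
In case (II) this is a contradiction.
In case (I) it gives $\nu(G)=0$. Then $u=0$ and every $N_v$ is solid, which is again a contradiction.
\end{proof}

\subsection{Proofs of the theorems}

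\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V|$.
By Lemma~\ref{lem:random} some $N_v$ is solid, and then so is $N_v+(1,v)$.
If this set is a transversal, we are done.
Otherwise $|V|\geq k+2$.
Let $G'$ be obtained from $G-v$ by adding the labeled edges of all pairs in $N_v$.
Then $G'$ is $k$-connected, because any path through $v$ can be shortened along a new edge.
The deformation restricts to $G'$, so by induction some displacement $\theta$ describes a transversal of $G'$.
After switching, we may assume that this transversal is $X=\{1\}\times(V-v)$.

Let $H$ be the stabilizer of $\theta$.
Lemma~\ref{lem:split}, applied to $G'$, gives a set $S$ with $|S|\leq mgD$ such that all labels of $G'-S$ lie in $H$.
Let $Y$ consist of the vertices of $N_v$ whose orbits are not in $S$.
Since $k\geq2mgD$, we have $|Y|\geq D\geq d+1$.
Take $(\gamma,w)\in Y$.
Every other vertex of $Y$ is adjacent to it in the cover of $G'-S$, and so has the form $(\gamma h,w')$ with $h\in H$.
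By Lemma~\ref{lem:basic}(a), all of $Y$ is described by $\gamma h\theta=\gamma\theta$.
As $Y+(1,v)$ is solid, Lemma~\ref{lem:basic}(b) shows that $\gamma\theta$ also describes $(1,v)$.
Therefore $\gamma\theta$ describes the transversal $\gamma X+(1,v)$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $\nu=\nu(G)$, and take a basis $u_1,\dots,u_\nu$ of the $\rho$-motions that is defined over $\K(p)$.
Put $u=\sum_it_iu_i$, where the $t_i\in\C$ are algebraically independent over $\K(p)$.
By Theorem~\ref{thm:main}, some $\theta\in W$ describes a transversal, which after switching is $\{1\}\times V$.
Let $H$ be the stabilizer of $\theta$.
Since $u$ is defined over $\K(p,\theta)$, we have $\td(\theta/\K(p))\geq\nu$.
Since $\theta$ lies in the subspace $W^H$, which is defined over $\K$, we have $\td(\theta/\K)\leq mD-\alpha(H)$.
Lemma~\ref{lem:split} now gives $\sigma_H\leq mD-\alpha(H)-\nu$, and hence
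\[
r(G)=md|V|-\nu\geq m(d|V|-D)+\alpha(H)+\sigma_H .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Let $\tq$ be a deformation of type (II).
By Theorem~\ref{thm:main} we may assume that a displacement $\theta$ describes $\{1\}\times V$. Let $H$ be its stabilizer.
If $H=\Gamma$, then $\theta$ describes every vertex, so $\tq=\theta(1)\circ\tp$ is congruent to $\tp$.
Since $\sigma_H\leq gD$ by Lemma~\ref{lem:split}, this proves (i).

For (ii) we have $\theta(\gamma)=\gamma\varphi$ for a single isometry $\varphi$, and $H$ consists of the elements that commute with $\varphi$.
If $H\neq\Gamma$, then $\varphi\in Z(H)\setminus Z(\Gamma)$.
Choose $\zeta\in Z(\Gamma)$ with $\td(\zeta/\K(p,\varphi))=\dim Z(\Gamma)$, which is possible because this field is countable.
Replace $\tq$ by $\zeta\circ\tq$. This replaces $\varphi$ by $\zeta\varphi$ and does not change $H$.
We now have $\td(\theta/\K(p))\geq\dim Z(\Gamma)$.
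We also have $\td(\theta/\K)\leq\dim Z(H)$, since $Z(H)$ is an algebraic group defined over $\K$.
Lemma~\ref{lem:split} gives $\sigma_H\leq\dim Z(H)-\dim Z(\Gamma)$, contrary to the hypothesis.
Hence $H=\Gamma$.
\end{proof}

\section{Computing the Rank}
Fix $d$ and $m$, and let $G$ be $md(d+1)$-connected.
In this section we show that the bound of Theorem~\ref{thm:inf}, and also the exact rank, can be computed deterministically with polynomially many arithmetic operations in $\K$.

Let $S\subseteq V$ with $|S|\leq mD$. Then $G-S$ is connected.
Switch so that a spanning tree of $G-S$ has all labels $1$, and let $H_S$ be the subgroup generated by the labels of $G-S$.
The graph $G-S$ is $H$-balanced if and only if $H$ contains a conjugate of $H_S$.
As $\alpha$ is monotone, invariant under conjugation and at most $mD$, we get
\[
\min_H\{\alpha(H)+\sigma_H\}=\min_{|S|\leq mD}\{\alpha(H_S)+|S|\}.
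\]
The right side involves polynomially many sets, and each $\alpha(H_S)$ is the rank of a matrix over $\K$.

For the exact rank, keep the same switching. Let $U_S$ be the space of $\rho$-motions $u$ for which there is $\xi\in W^{H_S}$ with $u(1,v)=\xi(p(v))$ for all $v\notin S$.
This space does not depend on the choices made.

\begin{proposition}
We have $\nu(G)=\max_{|S|\leq mD}\dim U_S$.
\end{proposition}
\begin{proof}
Let $u=\sum_it_iu_i$, $\theta$ and $H$ be as in the proof of Theorem~\ref{thm:inf}, and let $S$ be given by Lemma~\ref{lem:split}.
All labels of $G-S$ lie in $H$, so a spanning tree of $G-S$ can be given the label $1$ by switching with elements of $H$.
The new representatives are still described by $\theta$, and $H_S\subseteq H$.
Thus $u\in U_S$.
Since $U_S$ is defined over $\K(p)$ and the $t_i$ are algebraically independent over this field, $U_S$ contains every $u_i$.
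\end{proof}

The space $U_S$ is given by a linear system in $\xi$ and the values of $u$ on $S$.
It has at most $mD(1+md)$ unknowns, and its coefficients are polynomials of degree at most two in $p$.
Its generic rank can therefore be found by expanding polynomially many minors of bounded size.

We have proved that our bounds are sharp only for $m=1$ and $g=1$.
We do not know whether the factor $m$ in the connectivity of Theorem~\ref{thm:inf} is needed, or whether $|\Gamma|^3$ can be replaced by $|\Gamma|$ in Corollary~\ref{cor:finite}.
For the planar groups treated in~\cite{ks}, the conditions given there concern the connectivity of $\tG$ and are not implied by ours.
Actions that are not free on the vertices remain open.

\end{document}
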